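# Optimal inequalities for zeros of closed 1-forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an arbitrary flat vector bundle and an arbitrary nonzero real cohomology class, we find the asymptotically best bound for the twisted Betti numbers in terms of the numbers of zeros of Morse closed 1-forms in that class. The bound is obtained by degenerating the monodromy along valuations, and it mixes zeros of index $j$ and $n-j$. If no suitable degeneration exists, there is no bound at all. This extends Farber's theorem on Dirichlet units to all flat bundles, corrects it for algebraic integers, and supplies its converse.

## §1. Flat bundles, signatures, and zeros of closed 1-forms

This section contains the statements of our results. Farber [F1, Theorem 1.3] estimated the numbers of zeros of a closed 1-form by the homology of a bundle $a^\xi\otimes E_0$. There $\xi$ is integral, $E_0$ has an integral lattice, and $a$ is not a Dirichlet unit. In [F2] he treated real classes and generic bundles. Twisted Novikov inequalities appear in [BF] and [P]. Recently Liu and Suciu [LS] replaced the lattice by a bound on valuations, in an obstruction to the vanishing of Novikov homology.

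These works give sufficient conditions on the bundle. We impose no condition, and determine which inequalities hold.

**1.1.** Let $M$ be a closed connected $n$-manifold with fundamental group $\pi$. Let $\omega$ be a Morse closed 1-form on $M$ with class $\xi:\pi\to\mathbf R$. Write $c_j(\omega)$ for the number of its zeros of index $j$.

A *flat bundle* $E$ of rank $m$ is an $m$-dimensional vector space over an algebraically closed field $\mathbf k$, with a right action $\rho$ of $\pi$. Put
$$b_j(M;E)=\dim H_j(E\otimes_{\mathbf Z\pi}C_*(\tilde M)).$$
These numbers do not change under field extensions, so other fields are covered too. For integral $\xi$, the line bundle $a^\xi$ has monodromy $g\mapsto a^{\xi(g)}$.

**1.2.** Call $E$ *positive* if $\mathbf k$ has a non-archimedean absolute value for which, for every $g\in\pi$, all eigenvalues of $\rho(g)$ have absolute value $\exp\xi(g)$. Call $E$ *negative* if it is positive for $-\xi$. A bundle may be both.

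Suppose $O\subset\mathbf k$ is a valuation ring, of any rank, and $\pi$ preserves the $O$-span of some basis of $E$. Reducing this span modulo the maximal ideal gives a flat bundle over the residue field. We call it a *reduction* of $E$.

The *signatures* of $E$ are the pairs $(p,q)$, with $p+q=m$, produced by finitely many applications of the following rules.

1. A positive bundle has signature $(m,0)$. A negative bundle has signature $(0,m)$.
2. If $E'\subset E$ is a flat subbundle, the sum of a signature of $E'$ and a signature of $E/E'$ is a signature of $E$.
3. A signature of a reduction of $E$ is a signature of $E$.

A bundle may have several signatures, or none. If it has at least one, set
$$\Phi_E(u,v)=\min\{pu+qv:\ (p,q)\text{ is a signature of }E\}.$$

**1.3. Theorem.** *For every signature $(p,q)$ of $E$ and every $j$,*
$$p\,c_j(\omega)+q\,c_{n-j}(\omega)\ \ge\ b_j(M;E),\tag{1-1}$$
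$$\sum_{i=0}^j(-1)^i\big(p\,c_{j-i}(\omega)+q\,c_{n-j+i}(\omega)\big)\ \ge\ \sum_{i=0}^j(-1)^i\,b_{j-i}(M;E).\tag{1-2}$$
*In particular, $b_j(M;E)\le\Phi_E(c_j(\omega),c_{n-j}(\omega))$.*

The main result is that this bound cannot be improved, for any group, class, or bundle.

**1.4. Theorem.** *Let $\pi$ be finitely presented, let $\xi:\pi\to\mathbf R$ be nonzero, and let $E$ be a flat bundle. Fix $n\ge6$ and $2\le j\le n-2$. Below, $M_N$ denotes a closed orientable $n$-manifold with fundamental group $\pi$, and $\omega_N$ a Morse closed 1-form on it in the class $\xi$.*

*(a) If $E$ has no signature, there is a sequence $(M_N,\omega_N)$ such that all the numbers $c_i(\omega_N)$ are independent of $N$, while $b_j(M_N;E)\to\infty$.*

*(b) Suppose $E$ has a signature. Let $\varepsilon>0$ and $u,v\ge0$, with $u=v$ if $n=2j$. Then there are a constant $C$ and a sequence $(M_N,\omega_N)$ with*
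$$c_j(\omega_N)\le Nu+C,\qquad c_{n-j}(\omega_N)\le Nv+C,\qquad b_j(M_N;E)\ge N\big(\Phi_E(u,v)-\varepsilon\big)-C.$$

Theorem 1.3 is proved in §2, and Theorem 1.4 in §§3–5.

**1.5. Corollary.** *Fix $\pi$, $\xi\ne0$, a bundle $E$ of rank $m$, and $n\ge6$.*

*(i) The inequalities $c_j(\omega)\ge b_j(M;E)/m$ hold for all $M,\omega,j$ if and only if $(m,0)$ is a signature of $E$.*

*(ii) The inequality $\sum_jc_j(\omega)\ge\sum_jb_j(M;E)/m$ holds for all $M,\omega$ if and only if $E$ has a signature.*

*(iii) If $\mathbf k=\overline{\mathbf Q}$, then $E$ has a signature if and only if each composition factor is positive or negative. The signatures are the sums of those given by rule 1 for the factors.*

*Proof.* Parts (i) and (ii) follow from the two theorems; in (i) take $j=2$ and $(u,v)=(0,1)$. A proper valuation ring of $\overline{\mathbf Q}$ has residue field $\overline{\mathbf F}_p$. This field has only the trivial valuation, so no nonzero bundle over it has a signature. Thus rule 3 adds nothing, and (iii) follows. ∎

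**Remark 1.** Let $\xi\neq0$ be integral, and let $E_0$ be a complex flat bundle with an integral lattice. The eigenvalues of its monodromy are algebraic units. So $a^\xi\otimes E_0$ is positive exactly when $a$ is not an algebraic integer, and negative exactly when $a^{-1}$ is not. In the first case Theorem 1.3 gives Farber's inequalities.

If $a$ is an algebraic integer but not a unit, the only signature is $(0,m)$. For such $a$ *the inequalities stated in* [F1, Theorem 1.3] *and* [F2, Theorem 3.3] *are false* (we refer to the arXiv versions). They become true when $c_j$ is replaced by $c_{n-j}$. The slip is in formula (3-7) of [F1]: the first half of that proof, applied to $-\xi$ and $a^{-1}$, yields the bundle $a^{\xi}$ rather than $a^{-\xi}$. A direct counterexample is given in 6.1.

**Remark 2.** Theorem 1.3 is a short deduction from Farber's universal complex [F2], which is not affected by Remark 1. Valuations are used in a similar way in [PS] and [LS], following the commutative theory of [BG].

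The new points are the notion of signature and Theorem 1.4. The mapping tori of [F1, Remark 4] are the prototype of part (a). Repeated degeneration of representations goes back to [BS]. The two-sided localization in §5 resembles the Fredholm localization of [Ra].

**Remark 3.** In degrees $0,1,n-1,n$, the number $b_j(M;E)$ of an orientable manifold depends only on $\pi$ and $E$. So Theorem 1.4 covers all degrees in which the question arises, for $n\ge6$. Optimality is meant for fixed $(\pi,\xi,E)$ and varying $M$. We do not claim to compute the least number of zeros on an individual manifold.

## §2. Morse inequalities for signatures

In this section we prove Theorem 1.3.

**2.1.** Write $\mathcal P\succeq\mathcal Q$ if $\mathcal P-\mathcal Q$ is $(1+\lambda)$ times a polynomial with nonnegative coefficients. Put $\mathcal P_E=\sum b_j(M;E)\lambda^j$ and $\mathcal C_\omega=\sum c_j(\omega)\lambda^j$. Since $c_j(-\omega)=c_{n-j}(\omega)$, we must show that
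$$p\,\mathcal C_\omega+q\,\mathcal C_{-\omega}\ \succeq\ \mathcal P_E.\tag{2-1}$$

The long exact sequence gives $\mathcal P_{E'}+\mathcal P_{E/E'}\succeq\mathcal P_E$. For a reduction $\bar E$, the ranks of the boundary maps can only drop, so $\mathcal P_{\bar E}\succeq\mathcal P_E$, as in [F1, Theorem 2.2]. Hence rules 2 and 3 preserve (2-1).

Composition factors of a positive bundle are positive, and negative bundles are handled by passing to $-\omega$. It remains to treat an irreducible positive $E$.

**2.2.** A matrix over $\mathbf Z\pi$ is *$\xi$-negative* if its entries involve only elements $g$ with $\xi(g)<0$. We use the following case of [F2, Theorem 1.13].

*If $I+A$ acts invertibly on $E^s$ for every $\xi$-negative $s\times s$ matrix $A$ and every $s$, then $E\otimes_{\mathbf Z\pi}C_*(\tilde M)$ is homotopy equivalent to a complex with $E^{c_j(\omega)}$ in degree $j$.*

By Burnside's theorem some elements $\rho(g_1),\dots,\rho(g_{m^2})$ form a basis of $\operatorname{End}E$. Let $f_i$ be the dual basis for the trace form. Then $\rho(g)=\sum_i\operatorname{tr}\rho(gg_i)\,f_i$, so the entries of $\rho(g)$ have absolute value at most $C\exp\xi(g)$.

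If $A$ is $\xi$-negative, the ultrametric inequality now gives $\rho(A)^l\to0$. So $I+\rho(A)$ is invertible, and $m\,\mathcal C_\omega\succeq\mathcal P_E$. ∎

## §3. Proof of Theorem 1.4

The proof rests on the existence of certain *test modules*. Here we use only their properties; they are constructed in §5.

**3.1.** Give $\Gamma=\mathbf Z\pi$ the norm $\|\sum n_gg\|=\max\{\exp\xi(g):n_g\ne0\}$. Let $\Gamma_+$ be its completion, the Novikov–Sikorav ring. Let $\Gamma_-$ be the corresponding completion for $-\xi$.

A finitely generated left $\Gamma$-module $B$ is a *test module of defect $r$* if, for some $y_1,\dots,y_r\in B$,
$$\Gamma_+\otimes_\Gamma B=0,\qquad \Gamma_-\otimes_\Gamma\Big(B\big/\textstyle\sum\Gamma y_l\Big)=0.$$
Let $\nu(E)$ be the least $q$ occurring in a signature of $E$. Put $\nu(E)=\infty$ if there is no signature.

**3.2. Proposition.** *If $\nu(E)=\infty$, there is a test module $B$ of defect $0$ with $E\otimes_\Gamma B\ne0$. If $\nu(E)<\infty$, then for every $\varepsilon>0$ there is a test module $B$ of some defect $r\ge1$ with $\dim E\otimes_\Gamma B\ge r(\nu(E)-\varepsilon)$.*

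**3.3. Lemma.** *A test module of defect $r$ has a column of generators $z=(z_1,\dots,z_s)$ satisfying*
$$\mathbf h\,z=JG\,z.\tag{3-1}$$
*Here $\mathbf h=\operatorname{diag}(h_1,\dots,h_s)$ with $h_l\in\pi$ and $\xi(h_l)>0$, the matrix $G$ is in $SL_s(\mathbf Z)$, and $J$ is diagonal with $r$ zeros and $s-r$ ones.*

*Proof.* Given any finite generating set of $B$, some matrix of relations has a left inverse over $\Gamma_+$. Approximate this inverse by a matrix over $\Gamma$. We find that each generator is a combination of the generators with $\xi$-negative coefficients. The same argument applies to $B/\sum\Gamma y_l$, with $-\xi$ in place of $\xi$.

Let $X$ be a finite generating set of $B$, and put $X'=X\cup\{y_1,\dots,y_r\}$. After translating the $y_l$ by an element with very negative $\xi$, each element of $X$ is a combination of $X'$ with $(-\xi)$-negative coefficients.

Choose $g$ with $\xi(g)$ sufficiently negative. Then there is a finite nonempty set $Y\subset\pi$, with $\xi(g)<\xi(h)<0$ for $h\in Y$, such that $X'$ and $gX$ lie in the abelian group $L$ generated by $YX'$. For $h\in Y$ and $x\in X'$, form the pairs
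$$(hx,\ h^{-1}),\qquad(gx,\ hg^{-1}).$$
List them all as $(z_l,h_l)$. Then $\xi(h_l)>0$. The $h_lz_l$ generate $L$, and the $z_l$ generate $L+\sum\mathbf Z\,gy_l$.

So the lists $\mathbf u=(z_l)$ and $\mathbf v=(h_lz_l;\,gy_1,\dots,gy_r)$ generate the same abelian group. Integral row operations give
$$(\mathbf u,0)\to(\mathbf u,\mathbf v)\to(0,\mathbf v)\to(\mathbf v,0).$$
Let $G$ be their composite; we make its determinant $1$ by changing, if necessary, the sign of a zero entry. Put $z=(\mathbf u,0)$, and assign to the zero entries any $h_l$ with $\xi(h_l)>0$. Let $J$ erase the entries $gy_1,\dots,gy_r$. Then (3-1) holds. ∎

In particular, the nullity of $\mathbf h-JG$ on $E^s$ is at least $\dim E\otimes_\Gamma B$.

**3.4. The manifolds.** Let $B$ be a test module of defect $r$, and let $2\le i\le n/2-1$. We construct $(M_N,\omega_N)$ with two properties.

* **(A)** The form $\omega_N$ has $rN$ zeros of index $n-i-1$ and $rN$ zeros of index $n-i$. Its other zeros are those of a fixed form $\omega_0$.
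* **(B)** Both $b_i(M_N;E)$ and $b_{i+1}(M_N;E)$ are at least $N\dim(E\otimes_\Gamma B)-C$.

Fix a closed orientable $n$-manifold $M_0$ with fundamental group $\pi$, and a number $0<\eta<\min\xi(h_l)$. Embed a box $D^{n-1}\times[0,\eta]$ in $M_0$, and choose disjoint discs $D_1,\dots,D_s$ inside $D^{n-1}$. Attach to the box, within $M_0$, disjoint tubes $D_l\times[\eta,\xi(h_l)]$. The $l$-th tube runs from $D_l\times\{\eta\}$ to $D_l\times\{0\}$ and represents $h_l$.

Let $U$ be the union of the box and the tubes. The differential of the last coordinate is a nonsingular closed 1-form near $U$, in the class $\xi|_U$. Extend it to a Morse form $\omega_0$ on $M_0$ in the class $\xi$.

Put $i'=n-1-i>i$. Let $V_\ell$ be the connected sum of $D^{n-1}$ with $\ell$ copies of $S^i\times S^{i'}$, so that $H_i(V_\ell)=\mathbf Z^\ell$. Every matrix in $SL_\ell(\mathbf Z)$ is induced by a diffeomorphism of $V_\ell$ that is the identity near the boundary. Indeed, elementary matrices are realized by handle slides in the boundary connected sum of $\ell$ copies of $S^i\times D^{i'+1}$.

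We next build a cobordism $W$ from $V_{sN}$ to itself, trivial along the boundary.

1. Start with $V_{sN}\times[0,1]$. In the $rN$ summands that correspond to the zeros of $J^{\oplus N}$, attach $(i'+1)$-handles along $\mathrm{pt}\times S^{i'}$. This removes those summands from the top.
2. Restore them by attaching $rN$ trivial $i'$-handles. The new spheres $S^i$ are belt spheres, so they bound in $W$.
3. Reparametrize the bottom by a diffeomorphism realizing $G^{\oplus N}$.

The cobordism $W$ is simply connected, and the inclusion of the bottom is an isomorphism on $H_i$. The inclusion of the top has matrix $(JG)^{\oplus N}$ on $H_i$. The handles give a Morse function $W\to[0,\eta]$, standard near the boundary, with the $2rN$ critical points listed in (A).

Regard $V_{sN}$ as $D^{n-1}$ with $N$ summands inserted in each $D_l$. Replace the box by $W$, and the $l$-th tube by $V_N\times[\eta,\xi(h_l)]$. This turns $U$ into a manifold $U_N$ with the same boundary, and $M_0$ into a manifold $M_N$. The height functions on the pieces extend $\omega_0|_{M_0-U}$ to a form $\omega_N$ satisfying (A).

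The inclusions of $\partial U$ in $U$ and in $U_N$ are isomorphisms on fundamental groups. So $\pi_1(M_N)=\pi$ and $[\omega_N]=\xi$.

In the exact sequence of the pair $(U_N,W)$, the boundary map
$$E^{sN}=H_{i+1}(U_N,W;E)\longrightarrow H_i(W;E)=E^{sN}$$
is $\pm(\mathbf h-JG)^{\oplus N}$. Its kernel is a quotient of $H_{i+1}(U_N;E)$, and its cokernel embeds in $H_i(U_N;E)$. Both have dimension at least $N\dim E\otimes_\Gamma B$. The Mayer–Vietoris sequence gives $b_t(M_N;E)\ge b_t(U_N;E)-b_t(\partial U;E)$ for every $t$. This proves (B).

**3.5. End of the proof.** Replacing $E$ by $E^*$, or $\xi$ by $-\xi$, interchanges $p$ and $q$ in all signatures. By Poincaré duality we may therefore assume $j\le n/2$. By passing to $-\omega$ we may assume $u\le v$.

Take $i=j$ if $n\ge2j+2$, and $i=j-1$ otherwise. Since $n\ge6$, we have $2\le i\le n/2-1$. Part (a) follows from 3.2 and 3.4 with $r=0$.

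For (b), note that
$$\Phi_E(u,v)=mu+\nu(E)(v-u).$$
Suppose first that $n>2j$. Apply 3.4 with $\lfloor N(v-u)/r\rfloor$ in place of $N$. This adds no zeros of index $j$, and at most $N(v-u)$ zeros of index $n-j$. It gives $b_j\ge N(v-u)(\nu(E)-\varepsilon)-C$.

Now take the connected sum with $\lfloor Nu\rfloor$ copies of $S^j\times S^{n-j}$. Each copy is inserted in a flow box by adding one zero of index $j$ and one of index $n-j$, and it raises $b_j$ by $m$. After rescaling $\varepsilon$, this proves (b).

If $n=2j$, then $u=v$, and it suffices to add $\lfloor Nu/2\rfloor$ copies of $S^j\times S^j$ to $M_0$. ∎

## §4. Matrices with many small eigenvalues

This section is pure algebra. We show that eigenvalues which vanish only along a hypersurface can be made to vanish identically, after taking powers and direct sums and making a small perturbation.

The first lemma is a variant of Forster's theorem [Fo], proved by his method. Let $T$ be a Noetherian ring, let $F$ and $B$ be finitely generated $T$-modules, and let $\mathcal H\subset\operatorname{Hom}_T(F,B)$ be a submodule. Let $\mu(\mathfrak p)\le\infty$ be the least number of elements of $\mathcal H$ whose images generate $B_{\mathfrak p}$. The sets $\{\mu>s\}$ are closed in $\operatorname{Spec}T$.

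**4.1. Lemma.** *Let $U\subset\operatorname{Spec}T$ be open of dimension at most $d$, and suppose $\mu\le s$ on $U$. Then there are $s+d$ elements of $\mathcal H$ whose images generate $B_{\mathfrak p}$ for all $\mathfrak p\in U$.*

*Proof.* Consider the maximum of $\mu(\mathfrak p)+\dim(\overline{\{\mathfrak p\}}\cap U)$ over the $\mathfrak p\in U$ with $\mu(\mathfrak p)>0$. It is at most $s+d$. It is attained only at generic points of the sets $\{\mu\ge t\}\cap U$ with $t\le s$, hence at finitely many primes $\mathfrak p_1,\mathfrak p_2,\dots$. Order them so that none contains an earlier one.

Call $w\in\mathcal H$ *useful* at $\mathfrak p$ if it belongs to a system of $\mu(\mathfrak p)$ elements generating $B_{\mathfrak p}$. This depends only on $w$ modulo $\mathfrak p\mathcal H$. It suffices to find $w$ useful at every $\mathfrak p_t$, since dividing $B$ by the image of $w$ then lowers the maximum.

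Suppose $w$ is useful at $\mathfrak p_1,\dots,\mathfrak p_{t-1}$, and $w'$ is useful at $\mathfrak p_t$. Replace $w$ by $w+a(w'-w)$ with $a\in\mathfrak p_1\cdots\mathfrak p_{t-1}$. If $\mathfrak p_t$ is maximal, take $a\equiv1\pmod{\mathfrak p_t}$. Otherwise $a$ has infinitely many possible residues modulo $\mathfrak p_t$. All but finitely many of them work, because a suitable minor is a polynomial in $a$ that is nonzero at $a=1$. ∎

Now let $T$ be a Noetherian domain of finite dimension $d$, with fraction field $K$, and let $0\ne\tau\in T$. Let $R$ be a $T$-algebra that is finitely generated and torsion-free as a module. Assume that $R[1/\tau]$ is an Azumaya algebra, free of rank $m^2$ over $T[1/\tau]$.

Let $x\in M_r(R)$ act on the right on $F=R^r$, and let $\chi$ be its characteristic polynomial on $K\otimes F$. Maps of left $R$-modules are written on the right.

**4.2. Proposition.** *Let $0\le\beta\le rm$ be an integer. Suppose $\chi\in T[\lambda]$, and $\lambda^{m\beta}$ divides $\chi$ modulo every prime containing $\tau$. For $N\ge1$ put $s=N+d^2+d$ and $e=\lfloor N\beta/m\rfloor$. Then there are $k\ge1$ and $y\in M_{rs}(R)$ such that*
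$$(x^k)^{\oplus s}-\tau y$$
*has nullity at least $em^2$ on $K\otimes R^{rs}$.*

*Proof.* Consider $R$-submodules $B\subset R^e$ with $B[1/\tau]=R[1/\tau]^e$. Put
$$\mathcal H(B)=\{w\in\operatorname{Hom}_R(F,B):\ Fx^kw\subset\tau B\text{ for some }k\}.$$
By the Noetherian property one $k$ serves for all $w$. So $\mathcal H(B)$ is the kernel of a $T$-linear map, and its formation commutes with localization and completion. Let $\mu$ be the function defined by $\mathcal H(B)$. If $\tau\notin\mathfrak p$, then $\mu(\mathfrak p)\le N$, since $e\le Nr$.

We show by induction on $t=0,\dots,d$ that $B$ can be chosen so that
$$Y=\{\mu>N+td\}\quad\text{has dimension less than }d-t.$$
For $t=0$ take $B=R^e$. For the inductive step put $s_0=N+td$, and let $\mathfrak p$ be a generic point of $Y$. Then $\tau\in\mathfrak p$. Let $(\hat T,\mathfrak m)$ be the completion of $T_{\mathfrak p}$, and use hats for base change to $\hat T$.

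*Splitting $F$.* By Hensel's lemma $\chi=\chi_0\chi_1$ with monic factors, where $\chi_0$ is a power of $\lambda$ modulo $\mathfrak m$ and $\chi_1(0)$ is a unit. We have $\deg\chi_0\ge m\beta$. Accordingly $\hat F=F_0\oplus F_1$, where $x$ is topologically nilpotent on $F_0$ and invertible on $F_1$.

The two projections are polynomials in $x$, so precomposing with them preserves $\hat{\mathcal H}(B)$. Let $\mathcal H_0$ consist of the elements of $\hat{\mathcal H}(B)$ that vanish on $F_1$.

*Generating $\hat B$ away from $\mathfrak m$.* We claim that at each prime $\mathfrak q\ne\mathfrak m$ of $\hat T$, some $s_0$ elements of $\mathcal H_0$ generate $\hat B_{\mathfrak q}$.

Suppose $\tau\in\mathfrak q$. The contraction of $\mathfrak q$ to $T$ is not in $Y$, so some $s_0$ elements $w$ of $\mathcal H(B)$ generate $\hat B_{\mathfrak q}$. They satisfy $F_1w=F_1x^kw\subset\tau\hat B$. By Nakayama's lemma their components in $\mathcal H_0$ also generate.

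Suppose $\tau\notin\mathfrak q$. Over the residue field of $\mathfrak q$, the algebra $R$ becomes simple. The module $F_0$ has dimension $\deg\chi_0\ge m\beta$ there, and $\hat B$ has dimension $em^2\le Nm\beta$. So $F_0^N$ maps onto $\hat B$ over this field. The map lifts, since $F_0$ is projective. After multiplication by $\tau$ and by a common denominator, its components lie in $\mathcal H_0$. This proves the claim.

*Shrinking $B$.* By Lemma 4.1 there are $w_1,\dots,w_{s_0+d}\in\mathcal H_0$ whose images generate a submodule $\hat B'\subset\hat B$ of finite colength. Let $B'$ be its preimage in $B$. Then $B'\otimes\hat T=\hat B'$, and $B'$ agrees with $B$ outside the closure of $\mathfrak p$.

For any $l$, and $k$ large enough, we have
$$\hat Fx^kw_i=F_0x^kw_i\subset\tau\hat B\cap\mathfrak m^l\hat B.$$
For large $l$ the right side lies in $\tau\hat B'$, by the Artin–Rees lemma. So $w_i\in\hat{\mathcal H}(B')$. Approximating the $w_i$ modulo $\mathfrak m$ shows that $\mu(\mathfrak p)\le s_0+d$ for $B'$.

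Perform this modification at every generic point of $Y$. The new set $\{\mu>s_0+d\}$ lies in $Y$ and omits its generic points. This completes the induction.

For $t=d$ we get $\mu\le N+d^2$ everywhere. Lemma 4.1 then gives a surjection $w:F^s\to B$ with $F^s(x^k)^{\oplus s}w\subset\tau B$ for some $k$. Since $F^s$ is free, $(x^k)^{\oplus s}w=\tau yw$ for some matrix $y$. So the cokernel of $(x^k)^{\oplus s}-\tau y$ maps onto $B$, which has rank $em^2$ over $T$. ∎

## §5. Construction of the test modules

In this section we prove Proposition 3.2. We use three standard results.

* **Posner's theorem** [R]. A prime ring with a polynomial identity becomes a finite-dimensional central simple algebra when its nonzero central elements are inverted.
* **Shirshov's theorem** [R]. A finitely generated ring of matrices over a field is additively spanned by products of a bounded number of powers of elements from a fixed finite subset.
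* **Berkovich's formula** [Be, Theorem 1.3.1]. In a nonzero commutative Banach ring, $\lim\|f^l\|^{1/l}$ is the maximum of $|f|$ over the bounded multiplicative seminorms.

**5.1. Localization.** Let $\Sigma$ be the set of square matrices over $\Gamma$ that are invertible over both $\Gamma_+$ and $\Gamma_-$. Let $S=\Sigma^{-1}\Gamma$ be the Cohn localization. It maps to both completions. By [C, Chapter 7], every $x\in M_r(S)$ can be written as
$$x=A_0-A_1P^{-1}A_2,\qquad P\in\Sigma,\tag{5-1}$$
with $A_0,A_1,A_2$ matrices over $\Gamma$. Put $\tilde x=\begin{pmatrix}P&A_2\\A_1&A_0\end{pmatrix}$.

Call $E$ *admissible* if all matrices of $\Sigma$ act invertibly on it, that is, if $\rho$ extends to $S$. For admissible $E$ put
$$\delta(E)=\sup\ \tfrac1r\,\big(\text{nullity of }x\text{ on }E^r\big)\ \le m.$$
The supremum is over all $r$ and all $x\in M_r(S)$ that are invertible over $\Gamma_+$. For inadmissible $E$ put $\delta(E)=\infty$.

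**5.2. Proposition.** $\delta(E)\ge\nu(E)$.

This implies Proposition 3.2. If $E$ is inadmissible, take $P\in\Sigma$ singular on $E$. Its cokernel is a test module $B$ of defect $0$ with $E\otimes_\Gamma B\ne0$. Direct sums of copies of $B$ then satisfy the second assertion of 3.2 as well.

If $E$ is admissible, then $\nu(E)\le m$ by 5.2. For $x$ as in the definition of $\delta$, the cokernel $B$ of $\tilde x$ is a test module of defect $r$, with the last $r$ generators as the $y_l$. The dimension of $E\otimes_\Gamma B$ is the nullity of $x$.

The rest of the section proves 5.2.

**5.3. The ring of traces.** Let $E$ be irreducible and admissible. Put $\Lambda=\rho(\Gamma)$ and $\Lambda'=\rho(S)$. Let $Z$ be the centre of $\Lambda$, and let $K$ be its fraction field.

By the theorems of Burnside and Posner, $Q=K\Lambda$ is central simple over $K$, and $Q\otimes_K\mathbf k=\operatorname{End}E$. It contains $\Lambda'$. Choose a $K$-basis $f_1=1,f_2,\dots,f_{m^2}$ of $Q$ in $\Lambda$, and write $z=\sum z^{(i)}f_i$ for $z\in Q$.

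Every $K$-linear endomorphism of $Q$ is a sum of maps $z\mapsto aza'$. Hence there is $0\ne\tau\in Z$ with
$$\tau z^{(i)}=\sum_la_{il}\,z\,a'_{il}\qquad(z\in Q),\tag{5-2}$$
for fixed $a_{il},a'_{il}\in\Lambda$. It follows that $\Lambda[1/\tau]$ is free over $Z[1/\tau]$ with basis $f_i$, and is an Azumaya algebra.

For $z\in M_s(Q)$, let $\det z$ and $\chi_z$ be the determinant and the characteristic polynomial of its action on $Q^s$. The polynomial $\chi_z$ is the $m$-th power of the characteristic polynomial on $E^s$.

For $\Omega=\Lambda$ or $\Lambda'$, let $\mathcal D_s(\Omega)$ be the additive span of the coefficients of all polynomials $\det(\sum t_iz_i)$, with $z_i\in M_s(\Omega)$ and indeterminates $t_i$. These groups increase with $s$. Each is a ring, because
$$\det\Big(\sum t_iz_i\Big)\det\Big(\sum t'_jz'_j\Big)=\det\Big(\sum t_it'_jz_iz'_j\Big).$$
By (5-2),
$$\tau^{sm^2}\mathcal D_s(\Omega)\subset\Omega\cap K.\tag{5-3}$$

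Let $T\subset K$ be the ring generated by $Z$ and all the $\mathcal D_s(\Lambda)$. Put $R=T\Lambda$. We need three properties.

**(i)** *$T$ is a finitely generated ring, $R$ is a finite $T$-module, and $T[1/\tau]=Z[1/\tau]$.*

By Shirshov's theorem, the coefficients of finitely many $\chi_z$, $z\in\Lambda$, generate a ring $T_0$ such that $T_0\Lambda$ is a finite $T_0$-module. This module contains $Z$, so $K$ is finite over the fraction field of $T_0$. For any valuation ring $O$ of $K$ containing $T_0$, the module $O\Lambda$ is a $\Lambda$-invariant lattice in $Q$. Hence $T\subset O$.

So $T$ lies in the integral closure of $T_0$ in $K$. That closure is a finite $T_0$-module, since $T_0$ is finitely generated over $\mathbf Z$. The last assertion of (i) follows from (5-3).

**(ii)** *Let $P\in\Sigma$ and $\Delta=\det\rho(P)$. Then $\tau^lR[1/\Delta]\subset\Lambda'$ for some $l$.*

Indeed, $\Delta^{-1}=\det\rho(P)^{-1}$. So $T[1/\Delta]\subset Z\,\mathcal D_s(\Lambda')$ for large $s$, and (5-3) applies.

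**(iii)** *Each prime $\mathfrak p\subset T$ gives a reduction of $E$ on which the polynomials $\chi_z$, for $z\in M_s(\Lambda)$, are reduced modulo $\mathfrak p$.*

To see this, take a valuation ring $O$ of $\mathbf k$ that contains $T$ and has centre $\mathfrak p$. Since $OR$ is a finite $O$-module, $\pi$ preserves an $O$-lattice in $E$.

**5.4. Lemma.** *In the situation of 5.3, suppose that $(m,0)$ is not a signature of $E$. Let $x\in M_r(S)$ be invertible over $\Gamma_+$, and let $y\in M_r(\Lambda')$. Then there is $x''\in M_r(S)$, invertible over $\Gamma_+$, whose nullity on $E^r$ is at least that of $\rho(x)-\tau y$.*

*The same holds with $(0,m)$ and $\Gamma_-$ in place of $(m,0)$ and $\Gamma_+$.*

*Proof.* Give $\Lambda=\Gamma/\ker\rho$ the quotient seminorm. We first show that $\|\tau^l\|^{1/l}\to0$.

Suppose not. By Berkovich's formula, $Z$ has a multiplicative seminorm $|\cdot|\le\|\cdot\|$ with $|\tau|>0$. It is non-archimedean, and it extends to $Z[1/\tau]\supset T$. Let $\bar E$ be the reduction of $E$ at its kernel in $T$. Extend the induced absolute value to the field of $\bar E$.

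By (5-2), the matrix of $\rho(g)$ acting on $Q$ has entries of seminorm at most $C\exp\xi(g)$. The eigenvalues of $g$ on $\bar E$ therefore obey the same bound. Applying this to all positive and negative powers of $g$ shows that their absolute values equal $\exp\xi(g)$. So $\bar E$ is positive and $(m,0)$ is a signature of $E$, a contradiction.

Let $\hat\Lambda$ be the quotient of $\Gamma_+$ by the closure of $\ker\rho$. It is the Hausdorff completion of $\Lambda$, so $\tau$ is central in it. Lift $\tau$ to $\tau_1\in\Gamma$ and $y$ to $y_1\in M_r(S)$, and put $x'=x-\tau_1y_1$. By the first part of the proof, a geometric series shows that $x'$ is invertible over $\hat\Lambda$.

Approximating the inverse, we find $A\in M_r(\Gamma)$ and $A'\in M_r(\ker\rho)$ with $\|Ax'+A'-I\|<1$ over $\Gamma_+$. Take $x''=Ax'+A'$. ∎

**5.5. Proof of Proposition 5.2.** We may assume that $E$ is admissible and that $\nu(E)>0$. We use induction on $m$ and, for irreducible bundles of a given rank, on $\dim T$. The induction runs over all fields at once.

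Two observations will be used. A class of matrices $x$ as in 5.1 can be brought to a common size by taking direct sums of copies of each. Also, the nullity of a product of square matrices is at least the nullity of each factor.

*Reducible bundles.* The composition factors $E_i$ of $E$ are admissible. Choose $x_i$ of a common size $r$ nearly realizing $\delta(E_i)$, and let $x$ be their product. On $E^r$, the eigenvalue $0$ of $x$ has algebraic multiplicity at least the sum of the nullities of the $x_i$ on the $E_i^r$. Passing to a high power of $x$ gives
$$\delta(E)\ge\sum\delta(E_i)\ge\sum\nu(E_i)\ge\nu(E).$$

*Irreducible bundles.* Use the notation of 5.3. Let $\mathfrak p_i$ be the finitely many primes of $T$ minimal over $\tau$, and let $E_i$ be the corresponding reductions. We claim that
$$\delta(E_i)\ge\nu(E_i)\ge\nu(E).\tag{5-4}$$
The second inequality is rule 3. The first is clear if $E_i$ is inadmissible, and has just been proved if $E_i$ is reducible. Otherwise the ring $T_0$ of $E_i$ is a subring of $T/\mathfrak p_i$. So the ring $T$ of $E_i$ has dimension at most $\dim T/\mathfrak p_i<\dim T$, and the induction applies.

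For each inadmissible $E_i$, choose $P_i\in\Sigma$ singular on $E_i$. Then $\det\rho(P_i)\in\mathfrak p_i$.

*Case 1: no $E_i$ is admissible.* This includes the case in which $\tau$ is a unit of $T$. Let $P$ be the direct sum of $1$ and the $P_i$, and put $\Delta=\det\rho(P)$. Then $\tau$ is a unit of $T[1/\Delta]$, so $\tau^{-1}\in\Lambda'$ by 5.3(ii).

Apply Lemma 5.4 with $x=1$ and $y=\tau^{-1}$. We obtain $x_+\in S$, invertible over $\Gamma_+$, with $\rho(x_+)=0$. Thus $\delta(E)=m$.

It remains to show that $\nu(E)\le m$. If $(0,m)$ were not a signature, the lemma would also give $x_-\in S$, invertible over $\Gamma_-$, with $\rho(x_-)=0$. For $\xi(g)$ sufficiently negative, $x=x_++gx_-$ is invertible over both completions. Then $\tilde x$ belongs to $\Sigma$ and is singular on $E$. This contradicts admissibility.

*Case 2: some $E_i$ is admissible.* Then $\nu(E)\le m$ by (5-4). Let $0<\varepsilon<\nu(E)$. By (5-4) and the two observations, there is a single $x\in M_r(S)$, invertible over $\Gamma_+$, whose nullity on every admissible $E_i^r$ is at least
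$$\beta=\lceil r(\nu(E)-\varepsilon)\rceil.$$

Write $x=A_0-A_1P_0^{-1}A_2$ as in (5-1). Let $P$ be the direct sum of $P_0$ and the $P_i$. Put
$$\Delta=\det\rho(P),\qquad T'=T[1/\Delta],\qquad R'=R[1/\Delta].$$
By the Cayley–Hamilton theorem, $\rho(x)\in M_r(R')$. The determinant formula for Schur complements shows that $\chi_{\rho(x)}\in T'[\lambda]$.

Every prime of $T'$ containing $\tau$ contains some $\mathfrak p_i$ with $E_i$ admissible. Modulo such a $\mathfrak p_i$, the polynomial $\chi_{\rho(x)}$ is the $m$-th power of the characteristic polynomial of $x$ on $E_i^r$. So it is divisible by $\lambda^{m\beta}$.

Choose $l$ as in 5.3(ii). Apply Proposition 4.2 to $T'$, $R'$ and $\rho(x)$, with $\tau^{l+1}$ in place of $\tau$. For every $N$ we obtain a matrix
$$\rho(x^k)^{\oplus s}-\tau(\tau^ly),\qquad s=N+d^2+d,\quad d=\dim T',$$
where $\tau^ly$ has entries in $\Lambda'$. Its nullity on $E^{rs}$ is at least $m\lfloor N\beta/m\rfloor$. By Lemma 5.4,
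$$\delta(E)\ \ge\ \frac{m\lfloor N\beta/m\rfloor}{r(N+d^2+d)}.$$
Letting $N\to\infty$ gives $\delta(E)\ge\beta/r\ge\nu(E)-\varepsilon$. Since $\varepsilon$ is arbitrary, the proof is complete. ∎

## §6. Examples

We illustrate in turn the complementary index, the gain over the earlier inequalities, and the need for reductions.

**6.1.** Let $V=S^2\times S^3$. Attach a trivial 3-handle to $V\times[0,1]$, so that the top becomes $V\#V$. Then $H_2(V\#V)$ has a basis $\sigma,\sigma'$, where $\sigma$ comes from the bottom and $\sigma'$ is the belt sphere.

Reparametrize $V\#V$ so that the 2-sphere of the first summand represents $2\sigma+\sigma'$. Remove the second summand by attaching a 4-handle. We get a cobordism from $V$ to $V$ in which the generator of $H_2$ of the top is twice that of the bottom.

Gluing the ends gives a 6-manifold $M$ and a Morse form with exactly two zeros, of indices 3 and 4. Moreover $H_2(\tilde M)=\mathbf Z[t^{\pm1}]/(t-2)$, where $\xi(t)=1$. Hence
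$$b_2(M;2^\xi)=1,\qquad c_2(\omega)=0,\qquad c_4(\omega)=1.$$
The number $2$ is not a Dirichlet unit, so this contradicts [F1, (1-2)]. It gives equality in our (1-1).

**6.2.** Let $\pi=\mathbf Z^2$ have basis $s,t$, with $\xi(s)=0$ and $\xi(t)=1$. Put $B=\mathbf Z\pi/(s-3,\,2t-1)$. Choose a closed manifold $M$ with
$$\pi_1=\pi,\qquad\pi_2=0,\qquad\pi_3=B^N.$$
For instance, take the boundary of a regular neighbourhood of a suitable 4-complex in $\mathbf R^{11}$. Then $H_3(M;F)=F\otimes_{\mathbf Z\pi}B^N$ for every local system $F$.

The line bundle with monodromy $s\mapsto3$, $t\mapsto1/2$ is positive for a 2-adic absolute value. So Theorem 1.3 gives $c_3(\omega)\ge N$.

On every bundle allowed in [F1, Theorems 1.3 and 7.3], the element $s$ acts by a unimodular integral matrix. So $s-3$ is invertible and $H_3$ vanishes. For the generic bundles of [BF] and [F2, §5], and for the Novikov numbers, $H_3$ vanishes as well. Thus these earlier inequalities give no positive lower bound for $c_3$.

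**6.3.** Let $\pi$ be free on $t,x$, with $\xi(t)=1$ and $\xi(x)=0$. For $0\ne y\in\mathbf C$ define $E_y$ by
$$\rho(t)=\begin{pmatrix}2&0\\0&1/2\end{pmatrix},\qquad\rho(x)=\begin{pmatrix}1&y\\y&1+y^2\end{pmatrix}.$$
This bundle is irreducible. Its determinant is trivial, so it is neither positive nor negative.

If $y$ is algebraic, then $E_y$ has no signature, by Corollary 1.5(iii). By Theorem 1.4(a), its Betti numbers admit no bound in terms of the numbers of zeros.

If $y$ is transcendental, a valuation ring centred at $y=0$ gives the reduction $2^\xi\oplus2^{-\xi}$. So $(1,1)$ is a signature. It is the only one, because the eigenvalues $2$ and $1/2$ of $t$ survive in every reduction; the first cannot occur in a positive bundle, and the second cannot occur in a negative one. Therefore
$$b_j(M;E_y)\ \le\ c_j(\omega)+c_{n-j}(\omega).$$
For $n\ge6$, $2\le j\le n-2$ and $2j\ne n$, neither coefficient on the right can be lowered, however much the other is increased.
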